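# Gluing ample divisors almost up to the volume bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biran's gluing theorem replaces a point of multiplicity $m$ of an ample divisor by points of multiplicities $\alpha_1,\dots,\alpha_r$, provided that $(m;\alpha_1,\dots,\alpha_r)$ is nef on a blown-up plane. We prove a gluing theorem in which this hypothesis is replaced by a numerical one: $\sum\alpha_j^2$ may be as large as the full self-intersection of the divisor, up to a relative remainder $C\exp(-c\sqrt{m/\max\alpha_j})$. The surface and the multiplicities are arbitrary, and the constants are absolute. For integral divisors this gives exact criteria for ampleness. The proof iterates a degeneration which halves the upper bound for all the multiplicities at once.

## 1. Introduction

This paper is about how much of an ample divisor can be used up by blowing up general points with prescribed, unequal multiplicities.

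Let $D$ be a divisor on a surface, and suppose that $\pi_p^*D-mE$ is ample on the blow-up at a point $p$. Biran [Bi] proved, for blow-ups of the plane, that $\pi^*D-\sum\alpha_jE_j$ is then ample at very general points whenever $(m;\alpha_1,\dots,\alpha_r)$ is a nef vector. Roé and Ross [RR] extended the resulting inequalities for Seshadri constants to all projective varieties.

This method has two limitations. One must know that the second vector is nef. Moreover, its nefness forces $\sum\alpha_j^2\le m^2$, whereas the natural bound is $\sum\alpha_j^2<D^2$.

Deformation arguments come within a relative error of order $1/r$ of the natural bound. See Xu [Xu] and Syzdek–Szemberg [SS] for equal multiplicities, and Hanumanthu [Ha] for unequal multiplicities in the plane. For equal multiplicities much more is now known. OpenAI proved Nagata's conjecture [O1] and showed that on every polarized surface $(S,L)$ the natural bound is attained for large $r$ [O2]. Bruce [Br] and Ito [It2] give the threshold $r\ge 4m_0^2L^2$ for $S\ne\mathbb P^2$, where $m_0L$ is very ample.

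We allow arbitrary multiplicities, and we use no information on $(S,D)$ except the numbers $m$ and $D^2$. In particular the estimates do not depend on the Picard number, on a very ample multiple of $D$, or on the position of points blown up earlier.

The results are stated in Section 2. Section 3 sets up the degenerations, Section 4 iterates them, and Section 5 completes the proofs. Section 6 describes what remains open.

Several tools are borrowed:

- the comparison with Newton–Okounkov bodies is Ito's [It1];
- cutting along a line is Dumnicki's method [Du];
- Lemma 3.B is a collision argument in the tradition of the Horace method (compare [AH]);
- the use of shaking, and the nodal cubic in Lemma 4.2.B, come from OpenAI's work as presented in [It2].

The main new tool is Lemma 3.C, which combines elementary transformations with a degeneration along a parabola.

## 2. Main results

Surfaces are smooth, projective and complex. The letters $C,c$ denote positive absolute constants, which may change from line to line. As in [Bi], a vector $(d;m_1,\dots,m_n)$ is called *ample* if $dL-\sum m_iE_i$ is ample on some blow-up of $\mathbb P^2$ at $n$ distinct points, where $L$ is the class of a line.

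**Theorem 2.A.** *Let $(d;m_1,\dots,m_n,m)$ be an ample vector of integers, and let $\alpha_1,\dots,\alpha_r$ be positive integers not exceeding $m/(C\log^2 2d)$. Then $(d;m_1,\dots,m_n,\alpha_1,\dots,\alpha_r)$ is ample if and only if $d^2>\sum m_i^2+\sum\alpha_j^2$.*

The first $n$ points may be kept fixed, however special they are. This follows from our main theorem. In it, $\pi$ is the blow-up of $S$ at $r$ very general points, with exceptional divisors $E_j$.

**Theorem 2.B.** *Let $D$ be a $\mathbb Q$-divisor on a surface $S$. Suppose that $\pi_p^*D-mE$ is nef on the blow-up at some point $p$, where $m>0$. Let $\alpha_1,\dots,\alpha_r$ be positive real numbers with maximum $\alpha$. If*
$$\sum\alpha_j^2<(1-\rho)D^2,\qquad \rho=C\exp\big(-c\sqrt{m/\alpha}\big),$$
*then $\pi^*D-\sum\alpha_jE_j$ is nef. It is ample if $D$ is ample.*

Positivity along a curve gives a smaller remainder.

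**Theorem 2.C.** *Replace the hypothesis at $p$ by the following: there is a smooth irreducible curve $\Gamma\subset S$ with $\Gamma^2\ge0$ such that $D-m\Gamma$ is nef and $h=D\cdot\Gamma>3\alpha$. Then Theorem 2.B holds with*
$$\rho=C\exp\big(-c\,m\min(m,h)/\alpha^2\big).$$

### 2.1. Applications to Seshadri constants

Let $\mathcal L$ be an ample line bundle and $w=(w_1,\dots,w_N)$ a vector of positive weights. Biran's *remainder* $\mathcal R^w_N(\mathcal L)$ is the infimum of $(\pi^*\mathcal L-\epsilon\sum w_jE_j)^2/\mathcal L^2$ over the nef classes of this form.

**Corollary 2.1.A.** *For every ample line bundle on every surface, and every $w$,*
$$\mathcal R_N^w(\mathcal L)\le C\exp\Big(-c\Big(\frac{\sum w_j^2}{\mathcal L^2\max w_j^2}\Big)^{1/4}\Big).$$

In the plane, a Cremona reduced vector with positive entries and positive square is expected to be ample at very general points. The next result confirms this in a range where nine of the multiplicities may be comparable to the degree.

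**Corollary 2.1.B.** *Let $m_1\ge\dots\ge m_r>0$ and $d\ge m_1+m_2+m_3$ be integers, with $r\ge10$. Suppose that*
$$3m_{10}<d-m_1,\qquad \sum_{i\ge10}m_i^2\ge C\,m_{10}^2\log 2m_{10}.$$
*Then $(d;m_1,\dots,m_r)$ is ample if and only if $d^2>\sum m_i^2$.*

## 3. Degenerating linear systems

A *body* is a compact convex set $P$ in the $(\xi,t)$-plane, and $\operatorname{vol}P$ is twice its area. The triangle with vertices $(0,0),(A,0),(0,B)$ is denoted by $\Delta(A,B)$. For a continuous concave function $g:[0,H]\to\mathbb R$, which may take negative values, put
$$P(g)=\{0\le t\le H,\ 0\le\xi\le g(t)\}.$$
The non-increasing rearrangement $g^*$ of $g$ on $[0,H]$ is again concave.

Let $a=(a_1,\dots,a_r)$ be a vector of non-negative reals, and put $|a|^2=\sum a_i^2$. For a finite-dimensional space $V$ of functions or sections, let $V(ka)$ be the subspace with multiplicity at least $\lfloor ka_i\rfloor$ at the $i$-th of $r$ general points. Let $V_k(P)$ be the span of the monomials $x^iy^j$ with $(i,j)\in kP$, and define
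$$\nu(P;a)=\limsup_{k\to\infty}\,2k^{-2}\dim V_k(P)(ka),\qquad \nu(g;a)=\nu(P(g);a).$$
Adding or removing $O(k)$ monomials does not affect $\nu$. Hence $\nu$ is invariant under real translations, as well as under $GL_2(\mathbb Z)$.

Always $\nu(P;a)\ge\operatorname{vol}P-|a|^2$. We say that $a$ *fits* $P$ if equality holds. Counting dimensions shows that this property persists when entries are removed from $a$ or when $P$ is enlarged. We write $P\succeq Q$ if $\operatorname{vol}P=\operatorname{vol}Q$ and $\nu(P;a)\le\nu(Q;a)$ for all $a$.

We use semicontinuity throughout: $\dim V(ka)$ cannot decrease when the points are specialized, or when $V$ and the points are replaced by their limits in a family. For example, fix local analytic coordinates and a monomial order, and let $\operatorname{in}V$ be the span of the lowest monomials of the elements of $V$. It is the limit of $V$ under a suitable weighted rescaling of the coordinates (see the proof of [It2, Prop. 3.4]). Therefore
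$$\dim V(ka)\le\dim(\operatorname{in}V)(ka).\tag{1}$$

To *shake* a body horizontally means to translate each horizontal slice so that it starts at $\xi=0$. Vertical shaking is defined similarly. It takes $P(g)$ to $P(g^*)$.

**Lemma 3.A.**

1. *If $Q$ is obtained from $P$ by shaking, then $P\succeq Q$.*
2. *If a line cuts $P$ into $P_1$ and $P_2$, then $\nu(P;(a,b))\le\nu(P_1;a)+\nu(P_2;b)$.*

*Proof.* (1) Write $V_k(P)=\bigoplus_j y^jx^{e_j}\mathbb C[x]_{\le n_j}$ and substitute $x=1+\epsilon x'$. The limit as $\epsilon\to0$ is $\bigoplus_j y^j\mathbb C[x']_{\le n_j}\subset V_k(Q)$.

(2) Write $V_k(P)=V_1\oplus V_2$ with $V_i\subset V_k(P_i)$, putting the monomials on the line into $V_1$. Some one-parameter subgroup of the torus has smaller weights on $V_1$ than on $V_2$. Let $W_a,W_b$ be the subspaces defined by the two sets of points.

Move the first set by the subgroup so that $W_a$ tends to the span $W$ of its components of highest weight. The projection of $W$ to $V_1$ has dimension $\dim(W_a\cap V_1)$. Thus $\dim(W\cap W_b)\le\dim(W_a\cap V_1)+\dim(W_b\cap V_2)$. ∎

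Call $2\int_0^Hg-|a|^2$ the *excess* of $(g;a)$. The next two operations preserve it.

**Lemma 3.B.** *Let $R_1,\dots,R_n$ be vectors, called rows, each with sum of entries at most $H$. Put*
$$b_i(t)=\min\Big\{s\ge0:\ \sum_{\beta\in R_i}(\beta-s)_+\le t\Big\}.$$
*Then $b_i$ is convex, $2\int_0^H b_i=|R_i|^2$, and $\nu(g;(a,R_1,\dots,R_n))\le\nu(g-\sum b_i;a)$.*

*Proof.* On its support, $b_i$ is the inverse of the convex decreasing function $s\mapsto\sum(\beta-s)_+$. This gives the first two assertions.

Put the points of $R_i$ on a line $x=x_i$ and let them tend to $(x_i,0)$. For a polynomial $F$ in the limit system, the coefficient of $(x-x_i)^s$ is divisible by $y$ to the power $\sum_{\beta\in R_i}(\lfloor k\beta\rfloor-s)_+$. So, if $F=\sum F_j(x)y^j$, then $F_j$ vanishes at $x_i$ to order at least $kb_i(j/k)-1$.

Now let all the $x_i$ tend to infinity. These conditions become $\deg F_j\le k(g-\sum b_i)(j/k)+O(1)$. ∎

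The point of the following lemma is that the new, smaller multiplicities are again imposed at general points.

**Lemma 3.C (Halving).** *Let $g$ be concave and non-increasing on $[0,H]$. Suppose that all $a_i\le H$, and that an even number of them exceed $H/2$. Put $a_i'=\min(a_i,H-a_i)$. Then, for a suitable constant $\gamma$, the function*
$$g_1(t)=2g(2t)-4t+\gamma,\qquad 0\le t\le H/2,$$
*satisfies $\nu(g;a)\le\nu(g_1;a')$, and $(g_1;a')$ has the same excess as $(g;a)$.*

*Proof.* Let $a_1,\dots,a_{2e}$ be the entries exceeding $H/2$, and put $\gamma=H+2eH-2\sum_{i\le2e}a_i$. Then
$$2\int g_1=2\int g+\sum_{i\le 2e}(H^2-2Ha_i),$$
so the excess is preserved. Fix $k$, and put
$$K=\lfloor kH\rfloor,\qquad \mu_i=\lfloor ka_i\rfloor,\qquad \kappa=Ke-\sum_{i\le2e}\mu_i.$$

*Step 1. The new points.* Choose general pairs $(u_i,z_i)$ for $1\le i\le r$, and a general number $u_0$. Define polynomials $Q_0,Q_1$ by
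$$Q_0(u^2)+uQ_1(u^2)=\prod_{i=0}^{2e}(u-u_i).$$
Then $\deg Q_0\le e=\deg Q_1$. Since $u_i+u_j\ne0$ for all $i,j$, these polynomials are coprime, and $Q_1(u_i^2)\neq0$ for $i\le 2e$.

In the $(x,u)$-plane put $z=x-u^2$, so that $(u,z)$ are also global coordinates. Put $W=Q_0(x)+uQ_1(x)$. The curve $W=0$ is the graph of $u=-Q_0/Q_1$. It passes through $(x,u)=(u_i^2,u_i)$ for $i\le2e$, and on it
$$z=Q_1(x)^{-2}\prod_{i=0}^{2e}(x-u_i^2).$$
Hence, for small $\epsilon$ and $1\le i\le2e$, this curve contains a point $q_i$ at which $z=\epsilon z_i$ and $u=u_i+O(\epsilon)$. Let $x_i$ be its $x$-coordinate. For $i>2e$ let $q_i$ be the point $(u,z)=(u_i,\epsilon z_i)$.

*Step 2. Elementary transformations.* Put $\Pi=\prod_{i=1}^{2e}(x-x_i)$. Choose polynomials $A,B$ with $AQ_1-BQ_0=\Pi$ and $\deg B<e$, and put $U=A+uB$. For $i\le2e$ let $p_i=(x_i,y_i)$, where $y_i=B(x_i)/Q_1(x_i)$. For $i>2e$ let $p_i$ be the image of $q_i$ under $(x,u)\mapsto(x,U/W)$.

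Suppose that $F\in V_k(P(g))$ has multiplicity at least $\mu_i$ at every $p_i$. Set
$$F'(x,u)=W^KF(x,U/W)\prod_{i=1}^{2e}(x-x_i)^{-\mu_i}.$$
The map $F\mapsto F'$ is linear and injective.

For $i\le2e$, the polynomial $W^KF(x,U/W)$ is a linear combination of the terms
$$(x-x_i)^s(U-y_iW)^jW^{K-j},\qquad s+j\ge\mu_i.$$
Now $x-x_i$ divides $U-y_iW$, and $W(q_i)=0$. So $F'$ is a polynomial, and its multiplicity at $q_i$ is at least $K-\mu_i\ge\lfloor ka_i'\rfloor$. For $i>2e$ its multiplicity at $q_i$ is at least $\mu_i$.

Put $w=u+Q_0/Q_1$. Then $W=Q_1w$ and $U=\Pi/Q_1+Bw$. So $U^jW^{K-j}$ involves only powers $w^l$ with $l\ge K-j$, and its coefficients are rational functions of $x$ of degree at most $Ke$. As $g$ is non-increasing, we get
$$F'=\sum_{l=0}^KF'_l(x)w^l,\qquad \deg F_l'\le k\,g\Big(\frac{K-l}{k}\Big)+\kappa.\tag{2}$$
Let $V'$ be the space of all polynomials in $x,u$ that satisfy (2). It does not depend on $\epsilon$.

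*Step 3. The limit.* Rescale $z$ by $\epsilon$ and let $\epsilon\to0$. The points $q_i$ tend to the general points $(u_i,z_i)$. The space $V'$ tends to the span of its terms of lowest order in $z$. These are the terms $z^jG(u^2,u)$, where $F'=z^jG(x,u)\in V'$ and $z\nmid G$.

Let $n=\max_l\deg F_l'$. The function $Q_0/Q_1$ is regular at infinity. So $n=\deg_xF'$, and the coefficient of $x^n$ in $F'$ has $u$-degree equal to the largest $l$ with $\deg F'_l=n$.

This coefficient is also the leading coefficient of $G$ in $x$, and $\deg_uG\le K-2j$. Thus $l\le K-2j$, and (2) gives $n\le kg(2j/k)+\kappa$. It follows that
$$\deg G(u^2,u)\le2(n-j)+K-2j\le kg_1(j/k)+O(1),\qquad 0\le j\le K/2.$$
The limit of $V'$ is therefore contained in $V_k(P(g_1))$, up to $O(k)$ monomials. The lemma follows by semicontinuity. ∎

### 3.1. Passing from bodies to surfaces

**Lemma 3.1.A.** *Let $D$ be a nef $\mathbb Q$-divisor with $D^2>0$, and let $\Gamma$ be a smooth irreducible curve such that $D-m\Gamma$ is nef. There is a concave function $g\ge0$ on an interval $[0,H]\supset[0,m]$ with the following properties:*

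1. *$\operatorname{vol}P(g)=D^2$, and $g(t)=D\cdot\Gamma-t\,\Gamma^2$ for $t\le m$.*
2. *If $a$ fits $P(g)$ and $|a|^2<D^2$, then $M=\pi^*D-\sum a_jE_j$ is nef at very general points.*

*Proof.* Consider the Newton–Okounkov body of $D$ for a flag $\Gamma\ni x$. By [LM, Theorems 2.3 and 6.4], it has area $D^2/2$, and its slice at level $t$ has length $\Gamma\cdot P_t$. Here $P_t$ is the positive part of the Zariski decomposition of $D-t\Gamma$. Let $g(t)$ be this length. This gives the first property.

For the second, (1) and Lemma 3.A(1) give $\operatorname{vol}(M)\le\nu(g;a)=M^2$. For irrational $a$ we use rational approximations from above and the continuity of the volume.

As $M^2>0$ and $M\cdot\pi^*D>0$, the class $M$ is big. If $N$ is the negative part of its Zariski decomposition, then $\operatorname{vol}(M)=M^2-N^2$. Hence $N=0$. ∎

## 4. Asymptotics on the remainders of bodies

Fix $\alpha>0$. Write $R(P)\le\rho$ if every vector $a$ with entries at most $\alpha$ and $|a|^2\le(1-\rho)\operatorname{vol}P$ fits $P$. This is automatic for $\rho\ge1$. So, in proving a bound $\rho=Ce^{-cX}$, we may assume that $X$ is large and that $\rho\le1/2$.

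We may also append entries to $a$ until $|a|^2=(1-\rho)\operatorname{vol}P$. We then give the entry $a_i$ the *mass* $a_i^2/(1-\rho)\le2\alpha^2$. The total mass is $\operatorname{vol}P$, and every interval of length $2\alpha^2$ in $[0,\operatorname{vol}P]$ contains the mass of a subvector.

Suppose that $P$ is cut into pieces with $R\le\rho$, and that $a$ is split into subvectors whose masses are the volumes of the pieces. Then $a$ fits $P$, by Lemma 3.A(2).

### 4.1. An algorithm for strips

Put $\omega(g)=\max g-\min g$. To *absorb* an entry $\beta\le H$ means to delete it and to replace $g$ by $(g-(\beta-t)_+)^*$. By Lemmas 3.A and 3.B, this preserves the excess and does not decrease $\nu$.

**Lemma 4.1.A.** *Let $g$ be concave and non-increasing on $[0,H]$, and let all $a_i\le H$.*

1. *Absorb entries for as long as $\omega\ge H$. Then $\min g$ does not change, and the squares of the absorbed entries add up to at most $2H\omega(g)$.*
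2. *If $\omega(g)\le2H$ and the excess $\delta$ is at least $4H^2$, then $\nu(g;a)\le\delta$.*

*Proof.* If $\omega\ge H$, concavity gives $g(t)-g(H)\ge H-t\ge(\beta-t)_+$. So absorbing $\beta$ preserves the minimum. It lowers the non-negative quantity $2\int(g-\min g)$ by $\beta^2$. This proves (1).

Absorption never raises the maximum, and it lowers the minimum by at most $H$. Together with the previous paragraph, this shows that it preserves the inequality $\omega\le2H$. In (2), absorb all the entries. The resulting function has mean $\delta/2H\ge2H$, so it is non-negative and its body has volume $\delta$. ∎

**Proposition 4.1.B.** *If $g\ge\ell>0$ is concave on $[0,H]$ and $H\ge3\alpha$, then*
$$R(P(g))\le C\exp\big(-c\,\ell\min(\ell,H)/\alpha^2\big).$$

The idea is to alternate halving and absorption. We need a supply of entries that do not become too small in the process. A real parameter in a preliminary cut will guarantee this.

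*Proof.* The absolute constants $C_0$ (large) and $c_0$ (small) will be chosen below.

We first reduce to the case $\ell\ge C_0H$. If $\ell<C_0H$, cut $P(g)$ horizontally into strips of heights between $\ell/4C_0$ and $\ell/C_0$. Moving a cut by $\alpha^2/\ell$ changes the adjacent volumes by at least $2\alpha^2$. So the volumes can be matched with masses of subvectors. The heights exceed $3\alpha$ because $\ell/\alpha$ is large. It suffices to treat each strip.

Assume now that $\ell=\min g\ge C_0H$, and put
$$J=\lfloor c_0\ell H/\alpha^2\rfloor,\qquad\delta=16H^24^{-J}.$$
It is enough to prove $\nu(g;a)\le\delta$ when the excess equals $\delta$.

Replace $g$ by $g^*$ and absorb entries until $\omega<H$. The entries do not run out, since $|a|^2\ge2\ell H-\delta>0$ throughout. Thus we may assume that $\ell\le g\le\ell+H$.

*Step 1. Four cells.* Split $a$ into four vectors $a^{(i)}$ whose square sums differ by at most $\alpha^2$. Put $v_i=|a^{(i)}|^2+\delta/4$. Then $v_i=\ell H/2+O(H^2)$ and $\sum v_i=\operatorname{vol}P(g)$. For $\tau\in[0,1/100]$ cut $P(g)$ along the line
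$$\xi=\frac{v_1+v_2}{2H}+\tau\ell\Big(\frac tH-\frac12\Big).$$
The two parts have volumes $v_1+v_2$ and $v_3+v_4$. For large $C_0$ their horizontal slices have lengths in $[0.49\ell,0.51\ell]$.

Cut each part horizontally, to get four cells of volumes $v_i$. Their heights $h_i(\tau)$ lie in $[0.45H,0.55H]$. Differentiating the volume condition gives
$$|h_i'|=\frac{\ell\, h_i(H-h_i)}{2Hl_i},$$
where $l_i$ is the length of the horizontal cut. Consequently $\theta_i=1/(2h_i)$ is a monotone $C^1$ function of $\tau$, with
$$1/(3H)\le|\theta_i'|\le1/H.\tag{3}$$
After shaking, each cell is the body of a concave non-increasing function. With the vector $a^{(i)}$ it has excess $\delta/4$. We shall choose $\tau$ so that $\nu\le\delta/4$ in each cell.

*Step 2. Choice of $\tau$.* After $n$ halvings the $i$-th cell has height $H_n=2^{-n}h_i$. An entry $\beta$ of $a^{(i)}$ has then become
$$\beta_n=\operatorname{dist}(\beta,2H_n\mathbb Z)=2H_n\|2^n\beta\theta_i\|,$$
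where $\|\cdot\|$ is the distance to $\mathbb Z$. The sequence $\beta_n$ is non-increasing, and $\beta_0=\beta$. Put $\eta=1/25000$, and call $\beta$ *active at time $n$* if
$$\beta_n\ge\eta\,\beta\min(1,H_n/\alpha).$$
We claim that there is a $\tau$ such that, for all $i$ and $n$, the squares of the active entries add up to at least $|a^{(i)}|^2/2$.

Put $\lambda_n=H/(2^n\alpha)$, and let $I\subset[0,1/100]$ be an interval of length $\lambda_n$. By (3), the function $2^n\beta\theta_i$ varies by at most $1$ on $I$, with speed at least $\beta/(3\alpha\lambda_n)$. Hence the inequality $\|2^n\beta\theta_i\|<\beta/50\alpha$ holds on at most $6/50$ of $I$.

Average over $I$, giving $\beta$ the weight $\beta^2/|a^{(i)}|^2$, and sum over the four cells. Since $24/50<1/2$, there is a point of $I$ at which, in every cell, the entries with $\|2^n\beta\theta_i\|\ge\beta/50\alpha$ have total weight at least $1/2$. Take a subinterval of length $\lambda_{n+7}$ containing this point. On it, by (3), the same entries satisfy $\|2^n\beta\theta_i\|\ge\beta/100\alpha$. Equivalently,
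$$\beta_n\ge\beta H_n/(50\alpha).\tag{4}$$

Let $n_0$ be the least integer with $\lambda_{n_0}\le1/100$. Apply this construction successively for $n=n_0,n_0+7,n_0+14,\dots$, and take $\tau$ in the intersection of the nested closed intervals. For an arbitrary $n$, use (4) at the first of these times $n'\ge n$. If $n\le n_0$ then $H_{n'}\ge\alpha/500$, and otherwise $H_{n'}\ge H_n/128$. Since $\beta_n\ge\beta_{n'}$, the claim follows.

*Step 3. The iteration.* In each cell, at time $n=0,1,\dots$, do the following.

(a) Absorb active entries until $\omega<H_n$.

(b) If an odd number of entries exceed $H_n/2$, absorb one of them.

(c) Apply Lemma 3.C.

Stop after (a) at time $J$.

We must check that active entries are always available. Measure what has been absorbed by the squares of the original entries.

- At time $0$ we have $\omega\le\ell/50$, so (a) uses at most $\ell H/40$.
- After (b) we have $\omega\le2H_n$, so after (c) we have $\omega\le12H_{n+1}$. By Lemma 4.1.A(1), the entries absorbed in (a) at time $n\ge1$ satisfy $\sum\beta_n^2\le24H_n^2$. As they are active, $\sum\beta^2\le24\eta^{-2}\max(H_n,\alpha)^2$.
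- Step (b) uses at most $\alpha^2$ each time.

The total is therefore at most
$$\ell H/40+24\eta^{-2}(H^2+J\alpha^2)+J\alpha^2.$$
For suitable $C_0$ and $c_0$ this is less than $\ell H/5<|a^{(i)}|^2/2$. By Step 2, the active entries never run out.

At the end $\omega<H_J$, and the excess is $\delta/4\ge4H_J^2$. Lemma 4.1.A(2) gives $\nu\le\delta/4$ in each cell. Lemma 3.A(2) then gives $\nu(g;a)\le\delta$. ∎

### 4.2. Bodies with an edge of integral slope, and triangles

**Proposition 4.2.A.** *Let $g\ge0$ be concave on $[0,H]$. Suppose that $g(t)=h-nt$ on $[0,m]$, where $n\ge0$ is an integer and $h\ge3\alpha$. Then*
$$R(P(g))\le C\exp\big(-c\,m\min(m,h)/\alpha^2\big).$$

*Proof.* If $n=0$, interchange the coordinates and apply Proposition 4.1.B.

Let $n\ge1$ and $\lambda=m/10$. We may assume that $\alpha\le\lambda$. Since $\operatorname{vol}P(g)\ge nm^2$, we may also assume that $|a|^2\ge50n\lambda^2$. We shall use part of $a$ to create an edge parallel to the $t$-axis.

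Sort the positive entries into the classes $(0.9s,s]$, where $s=0.9^j\alpha$ and $j\ge0$. For each class let $l$ be the power of two with $\lambda/2<ls\le\lambda$. Form as many rows of $l$ entries from this class as possible.

The entries left over have square sum at most $\sum_s\lambda s\le10\lambda^2$. A row of length $l$ has square sum at most $\lambda^2/l$. Hence the sum of $1/l$ over all rows is at least $n$. Take the rows in order of increasing length. Since the lengths are powers of two, some initial segment of them has $\sum1/l_i=n$.

Apply Lemma 3.B to these rows. The function $b_i$ is supported in $[0,\lambda]$ and is at most $\lambda/l_i$. It has slope $-1/l_i$ on $[0.1l_is,0.9l_is]$, which contains $I=[0.1\lambda,0.4\lambda]$. Thus $\tilde g=g-\sum b_i$ is concave and non-negative, and it is constant on $I$, with value at least $8\lambda$.

Its maximum is attained on $I$. So all vertical slices of $P(\tilde g)$ have length at least $0.3\lambda$, and its horizontal width is at least $8\lambda$. The excess is unchanged and the volume has decreased. Proposition 4.1.B, with the coordinates interchanged, completes the proof. ∎

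The next lemma is a form of the nodal degeneration in [O2] and [It2, §§5, 6, 8]. We include the proof because we need it for $\nu$ with unequal weights.

**Lemma 4.2.B.** *If $A\ge B>0$, then $\Delta(A,B)\succeq\Delta(nH,H)$ for some integer $n\ge1$ and some $H\ge B/4$. Consequently $R(\Delta(A,B))\le C\exp(-cB^2/\alpha^2)$.*

*Proof.* Put $h=B/3$ and $l=3A$, and let $0<b\le h$. Choose analytic coordinates $X,Y$ at the origin in which the irreducible cubic $G=xy+x^3+y^3$ equals $XY$. Order the monomials by giving $X$ the weight $1/(l-b)$ and $Y$ the weight $1/b$, breaking ties lexicographically.

Let $F=G^jF_1\in V_k(\Delta(A,B))$ with $G\nmid F_1$. Comparing weighted degrees in $x,y$ gives $\deg F_1\le A(k-j/h)$. Suppose that the lowest monomial of $F_1$ has weight $v$. Then its orders along the two branches of $G$ add up to at least $lv$. By Bézout's theorem, $v\le k-j/h$. So the lowest exponent of $F$ lies in $kQ$, where
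$$Q=\operatorname{conv}\{(0,0),(l-b,0),(h,h),(0,b)\}.$$
As $\operatorname{vol}Q=lh=AB$, inequality (1) gives $\Delta(A,B)\succeq Q$.

Apply the shear $(\xi,t)\mapsto(\xi-t,t)$ and shake vertically. The result is the triangle with vertices $(-b,0),(l-b,0),(0,h)$. Apply the same shear again, and shake vertically and then horizontally. The result is $\Delta(w,lh/w)$ with $w=l+h-b$.

As $b$ varies, $w^2/lh$ covers an interval of length greater than $2$. So we can make it an integer. Moreover $lh/w\ge0.9h\ge B/4$. The last assertion follows from Proposition 4.2.A. ∎

### 4.3. Arbitrary bodies

**Proposition 4.3.A.** *If $P\supset\Delta(m,m)$, then $R(P)\le C\exp(-c\sqrt{m/\alpha})$.*

We shall repeatedly cut off two triangles and a strip. What remains can then be shaken so that its deviation from a triangle is halved.

*Proof.* Let $q=(m/\alpha)^{1/4}$, which we may assume to be large. Put
$$w_0=q\alpha,\qquad H_0=q^3\alpha,\qquad J=\lfloor q^2/100\rfloor.$$
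By Proposition 4.1.B and Lemma 4.2.B, there is a number $\rho_1=Ce^{-cq^2}$ which bounds $R$ for the following bodies:

- triangles $\Delta(A,B)$ with $A,B\ge w_0$;
- bodies of height at least $w_0$ whose horizontal slices all have length at least $w_0$.

We prove that $R(P)\le\rho=\rho_1+3\cdot2^{-J}$, using masses as above.

For a non-increasing concave function $g\ge0$ on $[0,H]$, put
$$\sigma(g)=g(0)/H,\qquad \varepsilon(g)=\operatorname{vol}P(g)-g(0)H.$$
Thus $\varepsilon(g)$ is the volume outside the inscribed triangle $\Delta(g(0),H)$. We have $0\le\varepsilon(g)\le g(0)H$.

*Step 1. Making the body thin.* Shake $P$ in both directions. It then lies between $\Delta(A,B)$ and $[0,A]\times[0,B]$, where we may assume $A\ge B\ge m$. In particular $V=\operatorname{vol}P\le2AB$.

Put $j=\lfloor A/H_0\rfloor$ and apply the shear $(\xi,t)\mapsto(\xi+jt,t)$. The image has horizontal width at least $jB\ge V/4H_0$. As $jB\ge A$, it has a vertical slice of length at least $A/j\ge H_0$.

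Shake vertically and then horizontally. We get $P(g)$, with $g$ non-increasing on $[0,H]$, where $H\ge H_0$ and $g(0)\ge V/4H_0$. Since $g(0)H\le V$, we have $H\le4H_0$. Therefore
$$\sigma(g)\ge V/16H_0^2\ge q^2/16.$$

*Step 2. The cuts.* Suppose that $H\ge0.9H_0$ and $\sigma(g)\ge q^2/25$, and that the current vector has mass $\operatorname{vol}P(g)$.

The function $\sigma_w=g(w)/(H-w)$ is non-decreasing in $w$. Put $n=\lfloor\sigma_{2w_0}\rfloor-1$, so that $n\ge\sigma(g)-2$. For $w\in[2w_0,\,2w_0+w_0/n]$ put $s=\sigma_w-n$. Since $g(w)\le g(2w_0)$, we have $1\le s\le3$. Consider
$$P'=\{w\le t\le H,\ s(H-t)\le\xi\le g(t)\}.$$
Its slices have lengths $n(H-t)+f(t)$, where $f(t)=g(t)-\sigma_w(H-t)$ is concave and non-negative on $[w,H]$. So
$$\operatorname{vol}P'=n(H-w)^2+2\int_w^Hf.$$
The second term is non-increasing in $w$ and is at most $\varepsilon(g)$. Over the allowed range of $w$, the first term decreases by at least $w_0H>2\alpha^2$. Fix $w$ so that $\operatorname{vol}P'$ is the mass of a subvector.

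From the other entries choose a subvector whose mass $v_0$ is within $2\alpha^2$ of $40w_0H$. For $b\in[w_0,2w_0]$ make three successive cuts.

1. Cut off $T_0=\Delta(v_0/b,b)$. Its base has length between $19H$ and $41H$.
2. Cut the rest along $\xi=s(H-t)$. This removes a triangle $T_1$ with a vertical side of length $H-b$ and with horizontal width $s(H-b)/(1-sb^2/v_0)$.
3. Cut the rest along $t=w$. The upper piece is $P'$. The lower piece $T_2$ has height $w$, and its slices have length at least $g(w)-41H\ge H$.

The volume of $T_1$ is $s(H-b)^2/(1-sb^2/v_0)$. Let $b$ increase from $w_0$ to $2w_0$. The logarithm of the numerator drops by at least $2w_0/H$, and that of the denominator drops by at most $w_0/4H$. So $\operatorname{vol}T_1$ decreases by at least $w_0H>2\alpha^2$.

Fix $b$ so that $\operatorname{vol}T_1$ is the mass of a subvector of the entries not yet used. The remaining entries then have mass $\operatorname{vol}T_2$. After shaking, $T_0$, $T_1$ and $T_2$ are among the bodies with $R\le\rho_1$. It remains to treat $P'$.

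*Step 3. Straightening.* Put $H'=H-w$, translate $P'$ so that $0\le t\le H'$, and shake it horizontally. Apply the shear $(\xi,t)\mapsto(\xi+nt,t)$. The slices become $[nt,\ nH'+f(t)]$. Shaking vertically and then horizontally gives
$$P'\succeq P(\tilde g),\qquad \tilde g(t)=n(H'-t)+f^*(t).$$
Since $\int f\le H'\max f$, we obtain
$$\varepsilon(\tilde g)=2\int f-H'\max f\le\int f\le\tfrac12\varepsilon(g).$$
Also $\sigma(\tilde g)\ge n\ge\sigma(g)-2$ and $H'\ge H-3w_0$.

*Step 4. Conclusion.* Perform Steps 2 and 3 a total of $J$ times. Altogether the height drops by at most $0.03H_0$, and $\sigma$ drops by at most $q^2/50$. So the assumptions of Step 2 hold each time.

The product $g(0)H=\sigma H^2$ stays above a third of its initial value. The final function $g$ therefore satisfies $\varepsilon(g)\le3\cdot2^{-J}\operatorname{vol}P(g)$. The entries assigned to it have square sum
$$(1-\rho)\operatorname{vol}P(g)\le(1-\rho_1)\,g(0)H.$$
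They fit the inscribed triangle $\Delta(g(0),H)$, and hence they fit $P(g)$. ∎

## 5. Proofs of the main results

### 5.1. Proofs of the gluing theorems

*Proof of Theorems 2.B and 2.C.* In both theorems $D$ is nef and $D^2>0$.

For Theorem 2.B, apply Lemma 3.1.A on the blow-up at $p$, with $\Gamma=E$. Then $g(t)=t$ on $[0,m]$, so $P(g)$ contains a $GL_2(\mathbb Z)$-image of $\Delta(m,m)$. Proposition 4.3.A shows that $(\alpha_1,\dots,\alpha_r)$ fits $P(g)$. For Theorem 2.C, apply Lemma 3.1.A to the given curve, and use Proposition 4.2.A with $n=\Gamma^2$. In both cases $M=\pi^*D-\sum\alpha_jE_j$ is nef.

The hypotheses are strict inequalities, so $\pi^*D-(1+\epsilon)\sum\alpha_jE_j$ is also nef for small $\epsilon>0$. The class $M$ is a convex combination of this class and $\pi^*D$, with positive coefficients. If $D$ is ample, $M$ is therefore positive on every curve not contracted by $\pi$. Also $M\cdot E_j>0$ and $M^2>0$. So $M$ is ample by the Nakai–Moishezon criterion for real divisors. ∎

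*Proof of Theorem 2.A.* Necessity is clear. For sufficiency take $D=dL-\sum m_iE_i$. It is ample, being the push-forward of an ample divisor under a blow-down of surfaces. If the constant in the statement is large enough, the number $\rho$ of Theorem 2.B satisfies $\rho D^2\le\rho d^2<1$. On the other hand $D^2-\sum\alpha_j^2\ge1$. So Theorem 2.B applies. ∎

### 5.2. Proofs of the corollaries

*Proof of Corollary 2.1.A.* By Ein and Lazarsfeld [EL], $\pi_p^*\mathcal L-E$ is nef for very general $p$. Apply Theorem 2.B with $m=1$ and $\alpha_j=\epsilon w_j$, noting that $\epsilon^2\le\mathcal L^2/\sum w_j^2$. ∎

*Proof of Corollary 2.1.B.* Necessity is clear, so assume $d^2>\sum m_i^2$. Put $\alpha=m_{10}$ and $D=dL-\sum_{i\le9}m_iE_i$. Consider the classes
$$\Gamma_0=L,\quad\Gamma_1=L-E_1,\quad\Gamma_2=2L-E_1-E_2,\quad \Gamma_j=3L-E_1-\dots-E_j\quad(3\le j\le9).$$
They are nef whenever the nine points lie on a smooth cubic. We have $D=\sum\gamma_j\Gamma_j$, where
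$$\gamma_0=d-m_1-m_2-m_3,\qquad \gamma_j=m_j-m_{j+1}\quad(1\le j\le8),\qquad\gamma_9=m_9.$$
All the numbers $\Gamma_i\cdot\Gamma_j$ lie in $[1,6]$, except that $\Gamma_1^2=\Gamma_9^2=0$.

Let $\gamma_j$ be the largest coefficient, and put $h_j=D\cdot\Gamma_j$. Then
$$\sum_{i\ne j}\gamma_i\le h_j\le60\gamma_j,\qquad D^2\le56\gamma_jh_j.$$

If $j\le8$, take nine general points, a smooth irreducible curve $\Gamma\in|\Gamma_j|$, and $m=\gamma_j$.

If $j=9$, put $q=\lceil\sqrt{\gamma_9/h_9}\,\rceil$. Choose the nine points on a smooth cubic so that the normal bundle of its proper transform has order $q$. Let $\Gamma$ be a smooth member of the Halphen pencil $|q\Gamma_9|$, and put $m=\gamma_9/q$.

In both cases $D-m\Gamma$ is nef and $m\min(m,D\cdot\Gamma)\ge cD^2$. Moreover $D\cdot\Gamma>3\alpha$. For $j=1$ this is a hypothesis, and for $j\ne1$ it follows from $D\cdot\Gamma\ge c\sqrt{D^2}$.

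So Theorem 2.C applies with $\rho\le Ce^{-cD^2/\alpha^2}$. Since $D^2>\sum_{i\ge10}m_i^2$, our hypothesis gives $\rho D^2<1$ if its constant is large enough. Hence $\pi^*D-(1+\epsilon)\sum_{i\ge10}m_iE_i$ is nef for small rational $\epsilon>0$. By semicontinuity it remains nef when all $r$ points are very general.

For nine very general points $D$ is ample. Indeed, since $\gamma_9>0$, a curve orthogonal to $D$ would be a $(-2)$-curve, and there are none. Ampleness of the vector now follows as in Section 5.1. ∎

## 6. The limits of the method

One would like Theorem 2.B to hold with $\rho=0$ as soon as $\alpha\le m/C$. We have not proved this. Each halving increases the oscillation of $g$, and we reduce it again by absorbing points. A finite set of points thus pays for only finitely many halvings, and a remainder is left. For integral classes of positive square in the stated ranges the remainder is less than one, which is why Theorem 2.A and Corollary 2.1.B are exact.

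We obtain nothing for classes of square zero, and Theorem 2.B is empty when $\alpha$ is comparable to $m$. In those cases Biran's theorem and the results of [O1, O2] give information that ours do not. In particular, we do not determine the ample cone of the plane blown up at ten very general points. We have also made no attempt to optimize $C$, $c$, or the exponent $1/2$ in Theorem 2.B.
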